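\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\vec\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{The $D$-wave and the off-diagonal basis in top quark pair production near threshold at $e^-e^+$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the normalized spin density matrix for $e^-e^+\to t\bar t$ near threshold to next-to-next-to-leading order, with Coulomb exchange summed to all orders. The new ingredient is the $D$-wave amplitude, including the tensor force. We obtain it in closed form for any nonrelativistic top momentum and a finite width. On the mass shell we also obtain the next QCD correction to the $D$- and $P$-wave amplitudes, relative to the $S$-wave, in terms of digamma functions. Contrary to an earlier conclusion, an off-diagonal basis exists near threshold. Its axis lies outside the scattering plane. It is the optimal basis, and for polarized beams its dominant component carries a fraction $1-{\cal O}(v^4)$ of the production cross section.
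\end{abstract}

\noindent Keywords: top quark, spin correlations, threshold, tensor force.

\newpage

A top quark decays too quickly to hadronize \cite{dec}, and its decay products therefore record its spin. For $e^-e^+\to t\bar t$ in the continuum, Parke and Shadmi \cite{ps} found the off-diagonal basis, in which the up-up (UU) and down-down (DD) Born amplitudes vanish. At $\sqrt s=400$~GeV one component in this basis still exceeds $99\%$ of the polarized cross section at one loop \cite{loop}. The off-diagonal axis was later identified with the direction of the top polarization \cite{groote}, and related bases were shown to be optimal for measuring entanglement \cite{chl}. Recent studies of entanglement with polarized beams \cite{qi} use Born amplitudes, for which the spin state becomes separable at threshold.

Near threshold the velocity $v$ is comparable to $\alpha_s$, so the terms $(\alpha_s/v)^n$ must be summed and the width $\Gamma_t$ must be kept \cite{thr}. The total cross section is known to third order in $v\sim\alpha_s$ \cite{n3lo}, and the momentum distribution to next-to-next-to-leading order (NNLO) \cite{mom}. To our knowledge, spin observables are known only to next-to-leading order (NLO): the polarization from Ref.~\cite{pol} and the correlation tensor from Ref.~\cite{jns}. Zhang, Li, Liu and Jin \cite{zllj} combined the $S$- and $P$-wave vertices of Ref.~\cite{jns} with the NNLO potential. They concluded that there is no off-diagonal basis near threshold, and that the beamline basis is optimal, with a dominant fraction of about $50\%$. None of these threshold calculations of the spins contains the $D$-wave. This wave drops out of the angle-integrated rate at NNLO, but it enters the leading term of the transverse spin correlations and of the entanglement.

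In this letter we calculate the $D$-wave, which completes the normalized spin density matrix at NNLO. For on-shell quarks we calculate its next correction too, and check it against known two-loop form factors. We then determine the optimal basis. As in Refs.~\cite{jns,zllj}, we study the resonant production amplitude at lowest order in the electroweak couplings. Rescattering of the decay products \cite{pol} and nonresonant diagrams are separate contributions to the decay distributions, and are not included.

Let the electron have helicity $h=\pm1$ and move along $\hat z$, so that the lepton current is proportional to $\eps=(\hat x+ih\hat y)/\sqrt2$. The top quark has mass $m$ and momentum $\vec p=p\,(\sin\theta,0,\cos\theta)$. Spins refer to the rest frames reached by pure boosts. The $\gamma$ and $Z$ exchanges enter through
\begin{equation}
f_{hh'}=Q_eQ_t+\frac{z_e^hz_t^{h'}}{\sin^2\theta_W\cos^2\theta_W}\,\frac{s}{s-M_Z^2},
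\qquad g_h=\frac{f_{hh}-f_{h,-h}}{f_{hh}+f_{h,-h}},
\end{equation}
where $z^+=-Q\sin^2\theta_W$ and $z^-=I_3+z^+$. Angular momentum and CP allow only the ${}^3S_1$, ${}^3P_1$ and ${}^3D_1$ waves. The spin state is thus a triplet, which we represent by a complex vector,
\begin{equation}
\vec w=\eps+ih\,\eta\;\hat p\times\eps+\delta\;\hat p\,(\hat p\cdot\eps).
\label{w}
\end{equation}
For partial longitudinal polarization the two helicities are added with weights $(f_{hh}+f_{h,-h})^2|\vec w|^2$ times their luminosities. The normalized density matrix is therefore fixed by the two numbers $\eta={\cal O}(v)$ and $\delta={\cal O}(v^2)$. At NNLO we need $\eta$ with its first correction and $\delta$ at leading order.

The hard factors of the vector and axial currents are $1-2C_F\alpha_s/\pi$ and $1-C_F\alpha_s/\pi$ \cite{pol}. Their ratio is $Z=1+C_F\alpha_s/\pi$. For on-shell quarks of velocity $\beta$, the ratio of the longitudinal and transverse vector amplitudes is
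\begin{equation}
1+\delta=\sqrt{1-\beta^2}\,\frac{G_E}{G_M},\qquad
G_M=F_1+F_2,\quad G_E=F_1+\frac{F_2}{1-\beta^2}.
\label{ff}
\end{equation}
The hard part of the Pauli form factor $F_2$ at threshold is $-C_F\alpha_s/2\pi$ \cite{hoang}, so the hard part of $\delta$ is $-Z\beta^2/2$. The pair is then created by the source
\begin{equation}
\eps+Z\left[ihg_h\frac{\vec p\times\eps}{m}-\frac{p^2}{2m^2}T(\hat p)\,\eps\right],
\qquad T^{ij}(\hat p)=\hat p^i\hat p^j-\tfrac13\delta^{ij},
\label{src}
\end{equation}
and propagates with $(H-E-i\Gamma_t)^{-1}$, where $E=\sqrt s-2m$.

The tensor force is the only term in $H$ that mixes these waves. All other terms of NNLO and beyond change each wave by a relative amount ${\cal O}(v^2)$ or less. They affect $\eta$ at ${\cal O}(v^3)$ and $\delta$ at ${\cal O}(v^4)$, and can be dropped. We need only the one-loop static and tensor potentials \cite{pot},
\begin{align}
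V(q)&=-\frac{4\pi C_F\alpha_s(q)}{q^2}\Big(1+\frac{a_1\alpha_s}{4\pi}\Big),\nonumber\\
V_T(\vec q)&=-\frac{\pi C_F\alpha_s(q)}{m^2}
\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{a_1}{4}+C_F+\frac{C_A}{2}+C_A\ln\frac qm\Big)\Big]
\sigma_t^i\,T^{ij}(\hat q)\,\sigma_{\bar t}^j .
\end{align}
Here $C_F=4/3$, $C_A=3$ and $a_1=43/9$. With $\beta_0=23/3$ and $\alpha_s=\alpha_s(\mu)$ we define
\begin{gather}
\lambda=mC_F\alpha_s\Big(1+\frac{a_1\alpha_s}{4\pi}\Big),\qquad
b=\frac{\beta_0\alpha_s}{2\pi},\qquad c=\frac{C_A\alpha_s}{\pi},\qquad
L=\ln(\mu re^{\gamma_E}),\nonumber\\
\kappa=\sqrt{-m(E+i\Gamma_t)}\quad({\rm Re}\,\kappa>0),\qquad
\nu=\frac{\lambda}{2\kappa},\qquad \Lambda=\ln\frac{\mu}{2\kappa}.
\end{gather}
The Fourier transform turns $\ln(\mu/q)$ into $L$ in $V$, and into $L-4/3$ in $V_T$. On triplet vectors $\sigma_t^iT^{ij}\sigma_{\bar t}^j$ acts as $-2T$. To first order in the corrections,
\begin{gather}
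U\equiv mV=-\frac\lambda r(1+bL),\qquad
mV_T=-\frac{3Z\lambda\,t(r)}{2m^2r^3}\,T(\hat r),\nonumber\\
t(r)=1+b\Big(L-\frac43\Big)-c\Big(L+\ln\frac m\mu-\frac{11}6\Big).
\end{gather}
Propagation multiplies the three terms of Eq.~(\ref{src}) by Green functions $G$, $F$ and $D$, so that
\begin{equation}
\eta=Zg_h\,\frac pm\,\frac FG,\qquad \delta=-Z\,\frac{p^2}{2m^2}\,\frac DG .
\label{etadelta}
\end{equation}
(Our $D$ is unrelated to the CP-odd function of that name in Refs.~\cite{jns,zllj}.) In terms of radial functions,
\begin{equation}
(G,\;pF,\;p^2D)=m\int_0^\infty dr\,r\,\big(j_0(pr)\,u,\;j_1(pr)\,u_1,\;j_2(pr)\,u_2\big).
\label{hankel}
\end{equation}
Let $K_l=-d^2/dr^2+l(l+1)/r^2+U+\kappa^2$. To first order in $V_T$ the radial equations are
\begin{equation}
K_0u=0,\qquad K_1u_1=0,\qquad K_2u_2=\frac{3\lambda\,t(r)}{r^3}\,u .
\label{radial}
\end{equation}
The solutions decay at infinity, and the source requires $u\to1$, $ru_1\to1$ and $r^2u_2\to3$ at the origin. These conditions determine them uniquely.

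We look for $u_1$ and $u_2$ as differential operators acting on $u$, in the spirit of the factorization and Dalgarno--Lewis methods \cite{dl}. For any functions $A(r)$ and $B(r)$, the equation $u''=(U+\kappa^2)u$ gives
\begin{align}
K_l(Au+Bu')={}&\Big[\frac{l(l+1)}{r^2}A-A''-2B'(U+\kappa^2)-BU'\Big]u\nonumber\\
&+\Big[\frac{l(l+1)}{r^2}B-B''-2A'\Big]u'.
\label{id}
\end{align}
At leading order, $b=c=0$, substitution shows that Eqs.~(\ref{radial}) and their boundary conditions are satisfied by
\begin{equation}
u_1=\Big(\frac1r-\frac\lambda2\Big)u-u',\qquad
u_2=\Big(\frac3{r^2}-\frac{3\lambda}{2r}+\kappa^2+\frac{\lambda^2}{12}\Big)u-\Big(\frac3r-\frac\lambda2\Big)u'.
\label{lo}
\end{equation}

To pass to momentum space, put $\chi_l=pr\,j_l(pr)$, $S_n=\int dr\,\chi_0u/r^n$ and $J_n=\int dr\,\chi_1u/r^n$. We use $\chi_l'=p\chi_{l-1}-l\chi_l/r$ and $\chi_2=3\chi_1/(pr)-\chi_0$. Integration by parts in Eq.~(\ref{hankel}), and in $\int\chi_lK_0u\,dr=0$ for $l=0,1$, gives
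\begin{gather}
pG=mS_0,\qquad p^2(G-F)=\tfrac12m\lambda J_0,\nonumber\\
\lambda S_1=(p^2+\kappa^2)S_0-p,\qquad 2J_2=(p^2+\kappa^2)J_0-\lambda J_1 .
\label{mom}
\end{gather}
For $l=2$ it gives $\int dr\,\chi_2u\,(p^2+\kappa^2-6/r^2-\lambda/r)=0$, and therefore
\begin{align}
\frac{p^3D}{m}&=\int dr\,u\Big[\Big(\frac{\lambda^2}{12}-p^2+\frac{\lambda}{2r}\Big)\chi_2+\Big(\frac3r-\frac\lambda2\Big)p\chi_1\Big]\nonumber\\
&=\Big(p^2-\frac{\lambda^2}{12}\Big)S_0-\frac\lambda2S_1-\frac{\lambda p}2J_0+\frac{\lambda^2}{4p}J_1+\frac{3\lambda}{2p}J_2 .
\end{align}
Finally, $d(pJ_1)/dp=pS_0$. Eliminating $S_n$ and $J_n$, we obtain the $D$-wave Green function for finite width:
\begin{equation}
\boxed{\,p^2D=p^2F+(p^2+\kappa^2)\Big(G-\frac32F\Big)+\frac m2-\frac{\lambda^2}{12}G-\frac{\lambda^2}{2p^3}\int_0^pdk\,k^2G(k).\,}
\label{D}
\end{equation}
Here $G$ and $F$ are the known Coulomb functions \cite{schw}. They are the cases $l=0$ and $l=1$ of
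\begin{equation}
\frac{m}{p^2+\kappa^2}\left\{1+\nu\int_0^1dx\,x^{l-\nu}\left[\frac{4\kappa^2}{(1-x)^2p^2+(1+x)^2\kappa^2}\right]^{l+1}\right\},
\end{equation}
continued in $\nu$ if ${\rm Re}\,\nu\ge l+1$. Equations (\ref{w}), (\ref{etadelta}) and (\ref{D}), with $F/G$ in $\eta$ evaluated in the one-loop potential, give the normalized density matrix at NNLO.

We next include the terms of first order in $b$ and $c$. Let $\hat u_1$ and $\hat u_2$ be the expressions (\ref{lo}), built from the solution $u$ in the full potential $U$. Equation (\ref{id}) gives
\begin{equation}
K_1\hat u_1=b\lambda\frac{L-1}{r^2}u,\qquad
K_2\hat u_2=\frac{3\lambda}{r^3}u+b\lambda\Big[\frac{9L-3}{r^3}-\frac{\lambda(L-1)}{2r^2}\Big]u .
\end{equation}
Write $K_l^{-1}\phi$ for the solution of $K_ly=\phi$ that decays at infinity and is $o(r^{-l})$ at the origin. Then
\begin{align}
u_1&=\hat u_1-b\lambda K_1^{-1}\frac{(L-1)u}{r^2},\label{nlo}\\
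u_2&=\hat u_2+\frac{b\lambda^2}2K_2^{-1}\frac{(L-1)u}{r^2}
-\lambda K_2^{-1}\Big[b(6L+1)+3c\Big(L+\ln\frac m\mu-\frac{11}6\Big)\Big]\frac u{r^3}.\nonumber
\end{align}
In the correction terms, and through Eq.~(\ref{logs}) below, $u$ and $K_l$ take their Coulomb values.

On the mass shell, $\Gamma_t\to0$ and $p\to i\kappa=m\beta$, the integrals (\ref{hankel}) are singular. They are dominated by the term $i^le^{-ipr}$ of $j_l$ at large $r$. Hence
\begin{equation}
\frac FG\to\rho_1,\qquad\frac DG\to\rho_2,\qquad \rho_l=\lim_{r\to\infty}\frac{u_l}{\kappa^lu}.
\end{equation}
Let $\av\phi_l$ denote $(K_l^{-1}\phi)/u$ at large $r$, with terms that tend to zero dropped. Since $u'/u\to-\kappa$, the choices $(A,B)=(1,0)$, $(0,1)$ and $(1/r,0)$ in Eq.~(\ref{id}) give
\begin{equation}
\av{\frac u{r^2}}_l=\frac1{l(l+1)},\qquad
\av{\frac{u'}{r^2}}_2=-2\av{\frac u{r^3}}_2=-\frac\kappa6\Big(1-\frac\nu3\Big).
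\label{easy}
\end{equation}

We also need $X_l=\av{u/r}_l$ and $Y_l=\av{u'/r}_l$. They follow from the Whittaker solutions of $K_l\omega_l=0$,
\begin{equation}
\omega_l=(2\kappa)^l\,\frac{\Gamma(l+1-\nu)}{\Gamma(2l+1)}\,W_{\nu,\,l+1/2}(2\kappa r),
\end{equation}
for which $r^l\omega_l\to1$ at the origin and $\omega_0=u$. They obey the ladder relations
\begin{align}
\Big(\frac lr-\frac\lambda{2l}-\frac d{dr}\Big)\omega_{l-1}&=(2l-1)\,\omega_l,\nonumber\\
\Big(\frac lr-\frac\lambda{2l}+\frac d{dr}\Big)\omega_l&=-\frac{\kappa^2(1-\nu^2/l^2)}{2l-1}\,\omega_{l-1}.
\label{ladder}
\end{align}
Differentiating $K_l\omega_l=0$ with respect to $\lambda$ and $l$, and using the second relation, we find
\begin{equation}
K_l\,\partial_\lambda\omega_l=\frac{\omega_l}r,\qquad
K_l\Big(\partial_l+\ln r+\frac\lambda l\partial_\lambda\Big)\omega_l=\frac{2\kappa^2(1-\nu^2/l^2)}{2l-1}\,\frac{\omega_{l-1}}r .
\end{equation}
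Both functions on which $K_l$ acts are $o(r^{-l})$, because the limit of $r^l\omega_l$ does not depend on $\lambda$ or $l$. At large $r$ we have $W\simeq(2\kappa r)^\nu e^{-\kappa r}$. Thus $\omega_l/u\to N_l$, with $N_0=1$, $N_1=\kappa(1-\nu)$ and $N_2=\kappa^2(1-\nu)(2-\nu)/6$. With the harmonic numbers $H_x=\psi(1+x)+\gamma_E$, it follows that
\begin{align}
\av{\frac{\omega_l}r}_l&=\frac{N_l}{2\kappa}\,(L-\Lambda-H_{l-\nu}),\nonumber\\
\av{\frac{\omega_{l-1}}r}_l&=\frac{N_{l-1}}{2\kappa}\Big[L-\Lambda+\frac{(l-\nu)H_{l-\nu}-2lH_{2l}}{l+\nu}\Big].
\end{align}
On the other hand, the first relation (\ref{ladder}) and Eq.~(\ref{easy}) give $\av{\omega_0/r}_1=X_1$ and
\begin{align}
\av{\frac{\omega_1}r}_l&=\frac1{l(l+1)}-\frac\lambda2X_l-Y_l,\nonumber\\
3\av{\frac{\omega_2}r}_2&=\frac{3\kappa}4-\frac\lambda2+\Big(\kappa^2+\frac{\lambda^2}8\Big)X_2+\frac{3\lambda}4Y_2 .
\end{align}
For each of $l=1,2$ these are two linear equations. Their solution is
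\begin{gather}
X_l=\frac{L-\Lambda-\Phi_l}{2\kappa},\qquad Y_l=2H_l-\frac{L-\Lambda+\Phi_l}2,\nonumber\\
\Phi_1=\frac{3-(1-\nu)H_{1-\nu}}{1+\nu},\qquad
\Phi_2=\frac{3+14\nu+(1-\nu)(2-\nu)H_{2-\nu}}{(1+\nu)(2+\nu)} .
\end{gather}

The logarithmic sources reduce to these by the identity $K_l(Ly)=LK_ly+y/r^2-2y'/r$. We apply it to $y=u$, and to $y=u/r-u'/3-\lambda u/18$. The latter function satisfies $K_2y=4u/r^3$ and
\begin{equation}
\frac y{r^2}-\frac{2y'}r=\Big(\frac3{r^3}-\frac{13\lambda}{18r^2}+\frac{2\kappa^2}{3r}\Big)u-\Big(\frac7{3r^2}-\frac\lambda{9r}\Big)u'.
\end{equation}
The dependence on $r$ cancels, leaving
\begin{gather}
\av{\frac{Lu}{r^2}}_1=\frac12\Big(\Lambda-\Phi_1+\frac72\Big),\qquad
\av{\frac{Lu}{r^2}}_2=\frac16\Big(\Lambda-\Phi_2+\frac{35}6\Big),\nonumber\\
\av{\frac{Lu}{r^3}}_2=\frac\kappa{12}\Big[\Big(1-\frac\nu3\Big)\Lambda+\Big(1+\frac\nu3\Big)\Big(\Phi_2-\frac{23}{12}\Big)\Big].
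\label{logs}
\end{gather}
Inserting Eqs.~(\ref{easy}) and (\ref{logs}) in Eq.~(\ref{nlo}), we obtain the on-shell amplitudes $\eta=Zg_h\beta\rho_1$ and $\delta=-Z\beta^2\rho_2/2$, with
\begin{align}
\rho_1={}&1-\nu-b\nu\Big(\Lambda-\Phi_1+\frac52\Big),\label{rho1}\\
\rho_2={}&1-\nu+\frac{\nu^2}3
-b\nu\Big[\Big(1-\frac{2\nu}3\Big)\Lambda+\Big(1+\frac{2\nu}3\Big)\Phi_2-\frac74-\frac{83\nu}{36}\Big]\nonumber\\
&-\frac{c\nu}2\Big[\Big(1-\frac\nu3\Big)\Big(\ln\frac m{2\kappa}-\frac{11}6\Big)+\Big(1+\frac\nu3\Big)\Big(\Phi_2-\frac{23}{12}\Big)\Big].
\label{rho2}
\end{align}
Here $\kappa=-im\beta$ and $\nu=i\lambda/(2m\beta)$. The term $1-\nu$ in $\rho_1$ is the familiar ratio of Coulomb $P$- and $S$-waves. The explicit $\mu$ dependence cancels that of $\lambda$ to this order.

These results can be compared with fixed-order calculations. By Eq.~(\ref{ff}),
\begin{equation}
\frac{F_2}{G_M}=\frac{1-Z\rho_2}2+{\cal O}(v^2),
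\label{pauli}
\end{equation}
which fixes the terms $(\alpha_s/\beta)^n$ and $\alpha_s(\alpha_s/\beta)^n$ of this ratio for every $n$. In QED without light fermions it predicts
\begin{equation}
\frac{F_2}{G_M}=\frac\alpha\pi\Big(\frac{i\pi}{4\beta}-\frac12\Big)+\frac{\alpha^2}{\pi^2}\Big(\frac{\pi^2}{24\beta^2}+\frac{i\pi}{4\beta}\Big)+\dots,
\label{qed}
\end{equation}
where only the constant $-1/2$ was an input. In powers of $\alpha/\pi$, and with $\ell$ an infrared logarithm, Ref.~\cite{hoang} gives
\begin{gather}
G_M^{(1)}=\frac{i\pi\ell}{2\beta}-2+\dots,\qquad F_2^{(1)}=\frac{i\pi}{4\beta}-\frac12+\dots,\nonumber\\
F_2^{(2)}=-\frac{\pi^2}{8\beta^2}\Big(\ell-\frac13\Big)-\frac{i\pi}{4\beta}(\ell+1)+\dots
\end{gather}
The combination $F_2^{(2)}-F_2^{(1)}G_M^{(1)}$ agrees with both two-loop terms of Eq.~(\ref{qed}). With $n_f$ light fermions, $b=-2n_f\alpha/3\pi$, and ${\rm Im}\,\Lambda=\pi/2$ adds $n_f\alpha^2/(12\beta)$ to ${\rm Re}\,F_2$. This agrees with Ref.~\cite{bhkt}. Without the tensor force the leading $\rho_2$ would be $(1-\nu)(1-\nu/2)$, which fails already at one loop.

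We now turn to the spin basis. In the convention of Ref.~\cite{ps} the top and antitop axes are opposite. The UU and DD components along a unit vector $\hat n$ therefore have total spin projection zero, and each has amplitude $\hat n\cdot\vec w/\sqrt2$ up to a phase. Both vanish for the real axis
\begin{equation}
\hat n=\frac{i\,\vec w\times\vec w^{\,*}}{|\vec w\times\vec w^{\,*}|}
=h\left[\hat z+\sin\theta\,({\rm Re}\,\eta\;\hat x+h\,{\rm Im}\,\eta\;\hat y)\right]+{\cal O}(v^2).
\label{axis}
\end{equation}
The expansion follows from the components
\begin{equation}
\sqrt2\,\vec w=\big(1+\eta\cos\theta+\delta\sin^2\theta,\;\,ih(1+\eta\cos\theta),\;\,(\delta\cos\theta-\eta)\sin\theta\big).
\label{comp}
\end{equation}
An off-diagonal basis thus exists at every top momentum. The condition $\hat n\cdot\vec w=0$ is complex and needs two angles. Reference \cite{zllj} allowed only the angle in the scattering plane, and there is then no solution when ${\rm Im}\,\eta\neq0$.

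This basis is the Schmidt basis of the spin state, and it is optimal. Let $a_\pm$ be the normalized amplitudes for projection $\pm1$ along $\hat n$. The top polarization is $(|a_+|^2-|a_-|^2)\,\hat n$, so the probability of any outcome for the top spin is at most $|a_+|^2$. The same bound then holds for any joint outcome, for any two axes. Since $|\vec w\cdot\vec w|/|\vec w|^2=2|a_+a_-|$, the largest possible fraction is
\begin{equation}
R_{\max}=|a_+|^2=\frac{1+\sqrt{1-{\cal C}^2}}2,\qquad
{\cal C}=\frac{|\vec w\cdot\vec w|}{|\vec w|^2}=\frac{\sin^2\theta\,|\eta^2+2\delta+\delta^2|}{2|\vec w|^2}.
\label{Rmax}
\end{equation}
Here ${\cal C}$ is the concurrence \cite{woot}. Because the basis is optimal at each $\vec p$, it remains optimal after integration with any momentum cuts. If CP-violating dipole couplings are added, the state is still pure. The Schmidt decomposition then gives an off-diagonal basis with different axes for $t$ and $\bar t$.

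For comparison, take an axis $\hat z+\tau\sin\theta\,\hat x$ in the scattering plane, with $\tau={\cal O}(v)$. The beamline basis has $\tau=p/m$, and the Born off-diagonal basis has $\tau=g_hp/m$. At leading order Eqs.~(\ref{comp}) and (\ref{Rmax}) give
\begin{equation}
1-R_\tau=\frac{\sin^2\theta}2\,|\eta-\tau|^2={\cal O}(v^2),\qquad
1-R_{\max}=\frac{\sin^4\theta}{16}\,|\eta^2+2\delta|^2={\cal O}(v^4).
\label{fr}
\end{equation}
Real gluon emission in production does not change these leading terms. Chromoelectric emission has probability ${\cal O}(v^3)$ and leaves the spins within an angle ${\cal O}(v)$ of the beam. Chromomagnetic emission has probability ${\cal O}(v^5)$. Both therefore contribute to $1-R$ at ${\cal O}(v^5)$.

The $D$-wave itself appears in the correlation matrix $C_{ij}=\av{\sigma_t^i\sigma_{\bar t}^j}=\delta_{ij}-2\,{\rm Re}(w_iw_j^*)/|\vec w|^2$. From Eq.~(\ref{comp}),
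\begin{equation}
\frac{C_{yy}-C_{xx}}2-ih\,C_{xy}=\frac{\delta\,\sin^2\theta}{1+\eta\cos\theta}+{\cal O}(v^4).
\label{trans}
\end{equation}
These correlations are zero for the Standard Model vertices of Refs.~\cite{jns,zllj}. Equation (\ref{D}) gives them, and ${\cal C}$, at order $v^2$ for finite width. Equations (\ref{rho1}) and (\ref{rho2}) give them through order $v^3$ on shell. The leading on-shell amplitudes are
\begin{equation}
\eta=g_h\Big(\beta-\frac{iC_F\alpha_s}2\Big),\qquad
\delta=-\frac12\Big(\beta^2-\frac{iC_F\alpha_s\beta}2-\frac{C_F^2\alpha_s^2}{12}\Big).
\label{onshell}
\end{equation}
In particular, for stable quarks the concurrence tends to $C_F^2\alpha_s^2|1-3g_h^2|\sin^2\theta/24$ as $\beta\to0$, whereas its Born value vanishes.

To illustrate the sizes, we take $m=174$~GeV, $M_Z=91.188$~GeV, $\sin^2\theta_W=0.2311$ and $E=5$~GeV as in Ref.~\cite{zllj}, with $\alpha_s=0.15$. Then $\beta\simeq0.17$, $g_-\simeq0.493$ and $g_+\simeq0.654$. The angular averages of Eq.~(\ref{fr}) are $|\eta-\tau|^2/3$ and $|\eta^2+2\delta|^2/30$. The leading-order, narrow-width values (\ref{onshell}) give the following fractions $1-R$ outside the dominant component:
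\begin{center}
\begin{tabular}{lcc}
\hline
basis & $e^-_Le^+$ & $e^-_Re^+$\\
\hline
beamline & $3.3\times10^{-3}$ & $2.6\times10^{-3}$\\
Born off-diagonal & $0.8\times10^{-3}$ & $1.4\times10^{-3}$\\
Eq.~(\ref{axis}) & $1.7\times10^{-5}$ & $1.0\times10^{-5}$\\
\hline
\end{tabular}
\end{center}

We thus disagree with the beamline fractions $50\%$, $24\%$, $13\%$ and $13\%$ of Ref.~\cite{zllj}. The width cannot account for the difference, since a pure $S$-wave gives $100\%$ along the beam for any $\Gamma_t$. A possible explanation is the sign of the spin angle, for which only the cosine is specified there. The opposite sign puts the axis at an angle $2\theta$ to the beam. The $S$-wave fractions are then $\sin^4\theta$, $\cos^4\theta$ and twice $\sin^2\theta\cos^2\theta$, whose averages are $53\%$, $20\%$, $13\%$ and $13\%$.

In summary, we have solved the threshold Schr\"odinger equation for the $D$-wave, with the tensor force included, and have used it to find the spin state of the produced pair. Relative to Refs.~\cite{pol,jns,zllj}, the results are as follows.

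\begin{quotation}
(a) The normalized production spin density matrix is extended from NLO to NNLO, for finite width, by Eq.~(\ref{D}). This is the first order at which the spins are entangled.

(b) On the mass shell, Eqs.~(\ref{rho1}) and (\ref{rho2}) give the concurrence and the transverse correlations one order further. They also give the two leading threshold terms of $F_2/G_M$ at every loop order.

(c) The off-diagonal basis exists near threshold and is optimal. For polarized beams it leaves a fraction ${\cal O}(v^4)$ outside the dominant component, while the beamline and Born off-diagonal bases leave ${\cal O}(v^2)$.
\end{quotation}

\end{document}
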